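\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\e{{\mathrm{e}}}
\def\dif{{\mathord{{\rm d}}}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cT{{\mathcal T}}
\def\mE{{\mathbb E}}
\def\mL{{\mathbb L}}
\def\mP{{\mathbb P}}
\def\mQ{{\mathbb Q}}
\def\mR{{\mathbb R}}
\def\sF{{\mathscr F}}
\def\sL{{\mathscr L}}
\def\fb{{\mathfrak b}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title[Singular Langevin equations: the sharp range]{Well-posedness and ergodicity of singular Langevin equations in the sharp range of integrability}
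\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the damped Langevin equation with a singular velocity field $G\in L^p(\mR^d)$. We show that it is strongly well-posed for all such $G$ if and only if $p>d$ or $p=d\neq2$. In particular, a time-independent drift in $L^2(\mR^2)$ can destroy pathwise uniqueness. In the whole well-posed range, the usual confinement condition on the potential $F$ gives exponential convergence to equilibrium, with no upper bound on $\nabla F$. The prefactor is at most linear in the initial energy when $\nabla F$ obeys an exponential bound. For $d\geq2$ this bound cannot be dropped, and its exponent is optimal when $p=d$.

\bigskip
\noindent\textbf{AMS 2020 Mathematics Subject Classification:} Primary 60H10; Secondary 37A25, 82C31

\medskip
\noindent\textbf{Keywords and Phrases:} Langevin equation; critical drift; pathwise uniqueness; Krylov's estimate; exponential ergodicity.
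\end{abstract}

\maketitle

\section{Introduction and main results}

Let $W$ be a $d$-dimensional Brownian motion, $\gamma>0$, $F:\mR^d\to[0,\infty)$ a smooth potential and $G:\mR^d\to\mR^d$ a Borel vector field. Our subject is the stochastic differential equation (SDE) for $Y_t=(X_t,V_t)$,
\begin{equation}\label{sde}
\left\{\begin{aligned}
&\dif X_t=V_t\dif t,\\
&\dif V_t=-\gamma V_t\dif t-\nabla F(X_t)\dif t+G(V_t)\dif t+\dif W_t,
\end{aligned}\right.\qquad Y_0=y=(x,v).
\end{equation}

For $G=0$ the generator is $\sL:=v\cdot\nabla_x-(\gamma v+\nabla F)\cdot\nabla_v+\frac12\Delta_v$, and the long time behavior is classical, see \cite{MSH,Wu}. The standard confinement condition is that, for some $c,C>0$,
\begin{equation}\label{FF}
x\cdot\nabla F(x)\geq c\big(F(x)+|x|^2\big)-C.
\end{equation}
It is equivalent to \cite[(1.2)]{SX}. The function
$$
\cH(x,v):=1+\tfrac12|v|^2+F(x)+\tfrac\gamma2x\cdot v+\tfrac{\gamma^2}4|x|^2
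$$
is comparable to $\cH_0:=1+|x|^2+\frac12|v|^2+F(x)$. Under \eqref{FF} there are $c_0,K_1,C>0$ with
\begin{equation}\label{lya}
\sL\cH=\tfrac d2-\tfrac\gamma2\big(|v|^2+x\cdot\nabla F\big)\leq-c_0\cH+K_1,\qquad|\nabla_v\cH|^2\leq C\cH .
\end{equation}
Singular potentials are treated in \cite{HeM,CGP}, and a singular damping in \cite{MN}. Here the singularity lies in $G$, which is only assumed to be integrable. We use the following terminology.

\begin{definition}
A solution up to a stopping time $\tau$ is a continuous adapted process which satisfies $\int_0^{t\wedge\tau}|G(V_s)|\dif s<\infty$ a.s.\ for all $t$, and the integral form of \eqref{sde} for $t\leq\tau$. Pathwise uniqueness means that two solutions with the same $y$ and $W$ agree as long as both are defined.

An invariant distribution $\mu$ is exponentially ergodic if $\mu(\cH)<\infty$ and there are $\eta>0$ and a locally bounded function $C(\cdot)$ such that
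$$
\sup_{|f|\leq\cH}|\mE^yf(Y_t)-\mu(f)|\leq C(y)\e^{-\eta t},\qquad y\in\mR^{2d},\ t\geq1.
$$
It is $\cH$-uniformly exponentially ergodic if this holds for all $t\geq0$ with $C(y)=C\cH(y)$.
\end{definition}

The main theorem of Song and Xie \cite{SX} gives strong well-posedness of \eqref{sde} for $G\in L^p(\mR^d)$ with $p>2\vee d$. It also gives $\cH$-uniform exponential ergodicity under \eqref{FF} and one of the conditions
\begin{enumerate}[{\bf(A)}]
\item $|\nabla F|^2\leq C(1+|x|^2+F)$;
\item $|\nabla F|\leq C(1+|x|^2+F)$ and $p>2d$.
\end{enumerate}
We determine the exact range of $p$, and the extent to which growth conditions on $\nabla F$ are needed. For $1\leq p<\infty$ put
$$
\nn{f}_p:=\sup_{z\in\mR^d}\|f1_{B_1(z)}\|_p,\qquad
\mL^p:=\Big\{G:\lim_{k\to\infty}\nn{G1_{\{|G|>k\}}}_p=0\Big\}.
$$
The class $\mL^p$ contains $L^p+L^\infty$, and every $G$ with $\nn{G}_q<\infty$ for some $q>p$.

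\begin{theorem}\label{main}
Let $G\in\mL^p$, where
\begin{equation}\label{range}
d<p<\infty\qquad\text{or}\qquad p=d\neq2 .
\end{equation}
\begin{enumerate}[{\bf(i)}]
\item For every $y\in\mR^{2d}$, \eqref{sde} has a strong solution up to its explosion time, and pathwise uniqueness holds. The solution does not explode if $p\geq2$ (which is automatic for $d\geq2$) or if \eqref{FF} holds.
\item Under \eqref{FF} alone, there is a unique invariant distribution $\mu$, and it is exponentially ergodic.
\item Assume \eqref{FF}. Then $\mu$ is $\cH$-uniformly exponentially ergodic if $d=1$, or if $G$ is bounded, or if for some $C_1>0$
\begin{equation}\label{C}
|\nabla F(x)|\leq\exp\big\{C_1(1+|x|^2+F(x))^{p/d}\big\}.
\end{equation}
\end{enumerate}
\end{theorem}

The second result shows that \eqref{range} cannot be enlarged and that \eqref{C} cannot be omitted.

\begin{theorem}\label{sharp}
\leavevmode
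\begin{enumerate}[{\bf(i)}]
\item If $1\leq p<d$, there is $G\in L^p(\mR^d)$ such that \eqref{sde} has no solution with $v=0$, whatever $F$ is.
\item There is a compactly supported $G_0\in L^2(\mR^2)$ for which pathwise uniqueness fails for
\begin{equation}\label{planar}
\dif V_t=G_0(V_t)\dif t+\dif W_t
\end{equation}
with $V_0=0$. It also fails for \eqref{sde} with some $G\in L^2(\mR^2)$ and some $F$ satisfying \eqref{FF} and {\bf(A)}.
\item Let $d\geq2$, let $p$ satisfy \eqref{range}, and let $a>\frac{p-1}{d-1}$. There are $G\in L^p(\mR^d)$ and a potential $F$, satisfying \eqref{FF} and also \eqref{C} with $a$ in place of $p/d$, for which $\mu$ is not $\cH$-uniformly exponentially ergodic.
\end{enumerate}
\end{theorem}

Part (i) is a known example, see \cite[Example 1.1]{K1}, included for completeness. For $p=d\geq3$ we have $\frac pd=\frac{p-1}{d-1}=1$, so the exponent in \eqref{C} is optimal. Two points are not settled here. For $p>d\geq2$ the best exponent is only located in $[\frac pd,\frac{p-1}{d-1}]$. For $d=1$ and $p<2$ we do not know whether non-explosion holds without \eqref{FF}.

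\begin{example}
Let $d\geq3$, $F(x)=\e^{|x|^2}$ and $G(v)=\frac{v}{|v|^2\log|v|}1_{\{0<|v|<1/2\}}$. Then $G\in L^p$ only for $p\leq d$, and $F$ violates the growth bounds in both {\bf(A)} and {\bf(B)}. All three parts of Theorem \ref{main} apply with $p=d$.
\end{example}

The closest later work that we know is by Grothaus, Ren and Wang \cite{GRW}. They allow more general degenerate systems and drifts with $\nn{G}_p<\infty$, still with $p>2\vee d$. For \eqref{sde} and the function $\cH$, their Lyapunov condition forces $\nabla F$ to grow at most linearly. Kinetic equations with critical Morrey-type drifts are studied in \cite{JKY}. For non-degenerate SDEs in dimension $d\geq3$, strong solutions with drift in $L^d$ are due to Krylov \cite{K2}; see \cite{RZ,KM,LZ} for time-dependent and form-bounded drifts. These results do not transfer to \eqref{sde} by a change of measure, which need not preserve strong solutions, and they do not cover $L^2(\mR^2)$. The recent examples without strong solutions of Hess-Childs and Rowan \cite{HR} and of Luo and Zhao \cite{LZ} depend on time. The latter is a self-similar differential rotation in $L^\infty_tL^d_x$. Our $G_0$ also uses a differential rotation. It adds an attraction which brings the process back to the singularity often enough for an autonomous field to suffice.

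Zvonkin's transform, used in \cite{SX,GRW}, need not be Lipschitz when $p=d\geq2$. Instead, we compare an arbitrary solution with the flow of the mollified equation by the Alekseev--Gr\"obner formula. We bound the derivative of that flow by an energy estimate for its moments. This idea comes from Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM}; see also \cite{LZ}. For $d=1$ we use Le Gall's local time argument \cite{LG}.

For the long time behavior, the main point is that the Hamiltonian vector field is divergence free, so the size of $\nabla F$ does not enter $L^r$-estimates. This lets us construct a Lyapunov function in a weighted $L^r$-space. It also yields a Krylov estimate whose constant depends only logarithmically on the size of the force (Lemma \ref{logK}), which is the source of \eqref{C}.

Section 2 contains the Krylov and energy estimates. Theorems \ref{main} and \ref{sharp} are proved in Sections 3 and 4. Constants $c,C,N$ may vary from line to line, $B_R$ is the open ball of radius $R$ about the origin, and $\<z\>:=(1+|z|^2)^{1/2}$.

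\section{Krylov's estimates and energy estimates}

Subsection 2.1 collects short time estimates. Subsection 2.2 gives two $L^r$-estimates for the mollified equation. They are combined in Subsection 2.3.

\subsection{Krylov's estimates for short times}
Let $b$ be a progressively measurable process with locally integrable paths, and let $Y=(X,V)$ be given by
$$
V_t=v+\int_0^tb_s\dif s+W_t,\qquad X_t=x+\int_0^tV_s\dif s.
$$
For $b=0$ this is a Gaussian Markov process, whose semigroup we call $\cT_t$. Its kernel is centered at $(x+tv,v)$ and has width $t^{3/2}$ in position and $t^{1/2}$ in velocity.

\begin{lemma}\label{kry}
{\bf(i)} Suppose $|b_t|\leq\fb(V_t)$ with $\|\fb\|_d\leq A$. There is $d_0=d_0(d,A)$, with $d_0=1$ if $d=1$ and $1<d_0<d$ if $d\geq2$, such that for $q\in[d_0,d]$, $t>0$ and Borel $f$,
\begin{equation}\label{k1}
\mE\int_0^t|f(V_s)|\dif s\leq N(d,A,q)\,t^{1-\frac d{2q}}\|f\|_q .
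\end{equation}
{\bf(ii)} Suppose $|b_t|\leq\fb(V_t)+K$ with $\nn{\fb}_d\leq A$ and $K\geq1$. Then for $t\leq K^{-2}$ and Borel $f,h$, with $N=N(d,A)$,
\begin{align}
\mE\int_0^t|f(V_s)|\dif s&\leq N\sqrt t\,\nn{f}_d,\label{k2}\\
\mE\int_0^t|h(s,Y_s)|\dif s&\leq Nt^{3/4}\sup_{s\leq t}\|h(s,\cdot)\|_{L^{8d}(\mR^{2d})}.\label{k3}
\end{align}
\end{lemma}

Applied under regular conditional probabilities, these estimates also hold after any finite stopping time, conditionally on the past. In particular, they can be summed over consecutive time intervals. We apply them to a process defined only up to a stopping time by setting $b=0$ afterwards.

\begin{proof}
(i) For $d\geq2$, Krylov \cite[Theorem 1.5]{K1} proves under our hypothesis that there is $d_0\in(d/2,d)$ with
$$
\mE\int_0^\infty\e^{-\lambda s}|f(V_s)|\dif s\leq N\lambda^{\frac d{2q}-1}\|f\|_q,\qquad\lambda>0,\ q\geq d_0.
$$
Take $\lambda=1/t$. For $d=1$ we may assume $v=0$. Put $B(u)=2|\int_0^u\fb|$, and define $\varphi_1,\varphi_2$ by $\varphi_i(0)=0$ and
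$$
\varphi_1'(u)=2\e^{-B(u)}\int_0^u\e^{B},\qquad\varphi_2'(u)=2\e^{B(u)}\int_0^u\e^{-B}|f|.
$$
Then $\frac12\varphi_1''+\fb|\varphi_1'|=1$ and $\frac12\varphi_2''-\fb|\varphi_2'|=|f|$ a.e. Moreover $\varphi_1\geq\e^{-2A}u^2$ and $\varphi_2\leq2\e^{2A}\|f\|_1|u|$. After localization, the It\^o--Tanaka formula gives $\mE\varphi_1(V_t)\leq t$ and $\mE\int_0^t|f(V_s)|\dif s\leq\mE\varphi_2(V_t)$. This proves \eqref{k1}.

(ii) Let $\sigma_0=0$, and let $\sigma_{j+1}$ be the first time after $\sigma_j$ at which $|V-V_{\sigma_j}|=1/K$. On a ball of radius $1/K$, the $L^d$-norm of $\fb+K$ is at most $A+C_d$. Hence, by (i) and Chebyshev's inequality, on $\{\sigma_j<\infty\}$,
\begin{gather*}
\mE\Big[\int_{\sigma_j}^{(\sigma_j+t)\wedge\sigma_{j+1}}|f(V_s)|\dif s\,\Big|\,\sF_{\sigma_j}\Big]\leq N\sqrt t\,\nn{f}_d,\\
\mP(\sigma_{j+1}\leq\sigma_j+t\,|\,\sF_{\sigma_j})\leq NK\sqrt t .
\end{gather*}
If $t\leq(2NK)^{-2}$, then $\mP(\sigma_j\leq t)\leq2^{-j}$, and \eqref{k2} follows by summing over $j$. A general $t\leq K^{-2}$ is covered by a bounded number of such intervals. In particular $\mE\int_0^t|b_s|\dif s\leq N\sqrt t$.

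By scaling, $\|\cT_sf\|_\infty+\sqrt s\|\nabla_v\cT_sf\|_\infty\leq Cs^{-1/4}\|f\|_{8d}$. For $h\in C_c^\infty$ put $U(s)=\int_s^t\cT_{s'-s}h(s')\dif s'$. It\^o's formula and H\"older's inequality give
$$
\mE\int_0^th(s,Y_s)\dif s=U(0,y)+\mE\int_0^tb_s\cdot\nabla_vU(s,Y_s)\dif s\leq Nt^{5/8}\|h\|_{L^8([0,t];L^{8d})}.
$$
This bound extends to Borel $h$ by density and implies \eqref{k3}.
\end{proof}

For $\beta\in C_c^\infty(\mR^{2d};\mR^d)$ and $g\in L^d(\mR^d)$, consider the truncated equation
\begin{equation}\label{tr}
\dif X_t=V_t\dif t,\qquad\dif V_t=\big(\beta(Y_t)+g(V_t)\big)\dif t+\dif W_t .
\end{equation}

\begin{lemma}\label{comp}
Let $y_n\to y$ and $g^{(n)}\to g$ in $L^d$. Let $Y^{(n)}$ solve \eqref{tr} with data $y_n,g^{(n)}$. Then the laws of $(Y^{(n)},W)$ are tight, and every limit point is a weak solution with data $y,g$. The same holds for pairs of solutions driven by a common Brownian motion.
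\end{lemma}

\begin{proof}
Iterating the conditional form of \eqref{k1} gives $\mE(\int_s^t|g^{(n)}(V^{(n)}_u)|\dif u)^4\leq C(t-s)^2$, and tightness follows. Estimate \eqref{k1} passes to any limit point, first for continuous and then for Borel $f$. So in the drift we may replace $g^{(n)}$ and $g$ by a fixed $\bar g\in C_c$, with a mean error at most $C\|g^{(n)}-\bar g\|_d$ and $C\|g-\bar g\|_d$ respectively. Let $n\to\infty$ and then $\bar g\to g$. The independence of the increments of $W$ from the joint past is preserved in the limit.
\end{proof}

From here to the end of Section 3, $G$ and $p$ are as in Theorem \ref{main}, and $g=G1_{B_R}$ for some $R$. Let $g_n$ be the standard mollifications of $g$. Let $Y^n$, $\Phi^n_{s,t}$ and $\sL_n$ denote the solution, the flow and the generator of \eqref{tr} with $g_n$ in place of $g$. Put
$$
\eps_k:=\nn{G1_{\{|G|>k\}}}_p .
$$
Each of $|g|,|g_n|$ is bounded by $k$ plus a function of $\nn{\cdot}_p$-norm at most $\eps_k$. By \eqref{k2}, for each $\eps>0$ there is therefore $s_\eps>0$, independent of $y$, such that every solution of \eqref{tr} satisfies
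\begin{equation}\label{small}
\mE\int_0^s|\beta(Y_u)+g(V_u)|\dif u\leq\eps\sqrt s,\qquad s\leq s_\eps .
\end{equation}
The same holds for $Y^n$ and $g_n$, uniformly in $n$.

\subsection{Energy estimates}
Assume $p\geq2$. Apply the Gagliardo--Nirenberg inequality
$$
\|\phi\|_{L^{2p/(p-2)}(Q)}\leq C\|\phi\|_{H^1(Q)}^{d/p}\|\phi\|_{L^2(Q)}^{1-d/p}
$$
on each unit cube $Q$. It is valid under \eqref{range}, and false for $p=d=2$. By the inequalities of H\"older and Young we obtain, for $f=f(v)$, $\phi=\phi(x,v)$ and $\lambda\geq1$,
\begin{equation}\label{GN}
\|f\phi\|_2^2\leq C_2\nn{f}_p^2\,\lambda^{\frac dp-1}\big(\|\nabla_v\phi\|_2^2+\lambda\|\phi\|_2^2\big).
\end{equation}
Since $\eps_k\to0$, for each $\eps>0$ there is $C_\eps$, independent of $n$ and $R$, with
\begin{equation}\label{form}
\|g_n\phi\|_2^2\leq\eps\|\nabla_v\phi\|_2^2+C_\eps\|\phi\|_2^2 .
\end{equation}
For fixed $n$, the function $\beta+g_n$ is bounded together with all its derivatives. So the functions $w_t$ and $u_t$ below are Schwartz functions, locally uniformly in $t$, and the integrations by parts are justified.

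\begin{lemma}\label{jac}
Let $p\geq2$, $f\in C_c^\infty(\mR^{2d})$ and $J^n_t(y):=\mE|\nabla(f\circ\Phi^n_{0,t})(y)|$. Then $\sup_n\sup_{t\leq T}\|J^n_t\|_{2r}<\infty$ for every $T$ and every positive multiple $r$ of $4$.
\end{lemma}

\begin{proof}
Let $w_t=\mE[\nabla(f\circ\Phi^n_{0,t})\otimes\nabla(f\circ\Phi^n_{0,t})]$, and let $D$ be the Jacobian matrix of $(v,\beta+g_n)$. The backward Kolmogorov equation of the Markov process $(\Phi^n_{0,t}(y),\nabla\Phi^n_{0,t}(y)\xi)$, for the initial datum $(\xi\cdot\nabla f(y))^2$, reads
$$
\partial_tw=\sL_nw+D^{\rm T}w+wD .
$$
The entries of $D$ are bounded uniformly in $n$, except for the block $\nabla g_n(v)$. Take the inner product with $|w|^{r-2}w$ and integrate. The term $v\cdot\nabla_x$ disappears. In the terms containing $\beta\cdot\nabla_v$ or $\nabla g_n$, integrate by parts in $v$. This gives
\begin{align*}
\frac1r\frac{\dif}{\dif t}\int|w|^r&\leq-\frac12\int|w|^{r-2}|\nabla_vw|^2+C\int|g_n||w|^{r-1}|\nabla_vw|+C\int|w|^r\\
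&\leq-\frac14\int|w|^{r-2}|\nabla_vw|^2+C\int(1+|g_n|^2)|w|^r .
\end{align*}
By \eqref{form} with $\phi=|w|^{r/2}$, the right side is at most $C\int|w|^r$. Gronwall's inequality and $(J^n_t)^2\leq\operatorname{tr}w_t$ finish the proof.
\end{proof}

\begin{lemma}\label{en}
Let $p\geq2$ and let $r\geq2$ be even. Let $q(y)$ and $\psi(t,y)$ be smooth and bounded together with all derivatives, and let $f\in C_c^\infty(\mR^{2d})$. Put
$$
u_t(y)=\mE^y\big[\e^{\int_0^tq(Y^n_s)\dif s}f(Y^n_t)\big],\qquad\phi=(\e^{-\psi}u)^{r/2}.
$$
Then, with $C=C(d,p,r,G)$,
$$
\frac1r\frac\dif{\dif t}\|\phi\|_2^2\leq-\frac1{4r}\|\nabla_v\phi\|_2^2+\int(C+q+\Theta)\phi^2,
$$
where
$$
\Theta:=-\partial_t\psi+v\cdot\nabla_x\psi+\beta\cdot\nabla_v\psi+\tfrac12\Delta_v\psi+|\nabla_v\psi|^2-\tfrac1r(\dv_v\beta+\Delta_v\psi).
$$
\end{lemma}

\begin{proof}
By the Feynman--Kac formula, $h=\e^{-\psi}u$ solves
$$
\partial_th=\sL_nh+\nabla_v\psi\cdot\nabla_vh+\big(q-\partial_t\psi+\sL_n\psi+\tfrac12|\nabla_v\psi|^2\big)h .
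$$
Multiply by $h^{r-1}$, integrate, and use $g_n\cdot\nabla_v\psi\leq\frac12|g_n|^2+\frac12|\nabla_v\psi|^2$. We get
$$
\frac1r\frac\dif{\dif t}\|\phi\|_2^2\leq-\frac{2(r-1)}{r^2}\|\nabla_v\phi\|_2^2+\frac2r\int\phi\,g_n\cdot\nabla_v\phi+\int\big(\tfrac12|g_n|^2+q+\Theta\big)\phi^2 .
$$
The middle term is at most $r^{-2}\|\nabla_v\phi\|_2^2+\|g_n\phi\|_2^2$, and $(2r-3)/r^2\geq1/(2r)$. Now apply \eqref{form}.
\end{proof}

\subsection{Krylov's estimate with a logarithmic constant}

\begin{lemma}\label{logK}
Let $p\geq2$ and $K\geq3$. Suppose $|\beta|\leq K$, $|\dv_v\beta|\leq A$ and $|y|\leq K$. Then every limit in law $Y$ of the processes $Y^n$ started at $y$ satisfies, for all Borel $f$,
$$
\mE\int_{K^{-2}}^1|f(V_s)|^2\dif s\leq C(\log K)^{d/p}\nn{f}_p^2,\qquad C=C(d,p,G,A).
$$
\end{lemma}

\begin{proof}
By weak convergence, density and monotone convergence, it suffices to treat $Y^n$ and $f\in C_c^\infty$ with $\nn f_p=1$. Put
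$$
r=8d,\qquad t_0=K^{-2},\qquad\lambda=\log K,\qquad q(y)=\frac{\lambda^{1-d/p}}{4rC_2}f(v)^2 .
$$
Let $u_t(y)=\mE^y[\e^{\int_0^tq(Y^n_s)\dif s}\<Y^n_t\>^{-1}]$. Apply Lemma \ref{en} with $\psi=0$, approximating $\<\cdot\>^{-1}\in L^r(\mR^{2d})$ from below, and use \eqref{GN}. This gives $\|u_t\|_r\leq C\e^{C\lambda}$ for $t\leq1$. Since $q\geq0$, for every $s\leq t_0$ we have
$$
\mE\Big[\e^{\int_{t_0}^1q(Y^n_{s'})\dif s'}\<Y^n_1\>^{-1}\Big]\leq\mE u_{1-s}(Y^n_s).
$$
Average over $s\in[0,t_0]$. By \eqref{k3}, the left side is at most $Ct_0^{-1/4}\e^{C\lambda}\leq K^C$. Jensen's inequality now yields
$$
\mE\int_{t_0}^1q(Y^n_s)\dif s\leq C\log K+\log\mE\<Y^n_1\> .
$$
Summing \eqref{k2} over intervals of length $t_0$ gives $\mE\int_0^1|g_n(V^n_s)|\dif s\leq CK$, so $\mE\<Y^n_1\>\leq CK$. The right side above is thus at most $C\lambda$, which is the claim.
\end{proof}

\section{Proof of Theorem \ref{main}}

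\subsection{Strong well-posedness}

\begin{proof}[Proof of existence and uniqueness in Theorem \ref{main}(i)]
We prove pathwise uniqueness for \eqref{tr}, for solutions defined up to a stopping time $\tau$.

\emph{The case $d\geq2$.} Let $Y$ be such a solution and $f\in C_c^\infty(\mR^{2d})$. After subtracting $(0,W_s)$, the path $Y_s$ is absolutely continuous, and $\Phi^n$ becomes the flow of an ordinary differential equation which is continuous in time and smooth in space. So we may differentiate $s\mapsto f(\Phi^n_{s,t}(Y_s))$ path by path. On $\{t\leq\tau\}$ this gives the Alekseev--Gr\"obner formula
$$
f(Y_t)-f(Y^n_t)=\int_0^t\nabla_v(f\circ\Phi^n_{s,t})(Y_s)\cdot(g-g_n)(V_s)\dif s .
$$
Choose an integer $j$ so large that $j':=j/(j-1)\leq d/d_0$. Since $\Phi^n_{s,t}$ is independent of $\sF_s$,
\begin{align*}
&\mE\big[|f(Y_t)-f(Y^n_t)|;t\leq\tau\big]\leq\mE\int_0^{t\wedge\tau}J^n_{t-s}(Y_s)|g-g_n|(V_s)\dif s\\
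&\qquad\leq\Big(\mE\int_0^{t\wedge\tau}J^n_{t-s}(Y_s)^j\dif s\Big)^{1/j}\Big(\mE\int_0^{t\wedge\tau}|g-g_n|^{j'}(V_s)\dif s\Big)^{1/j'}\\
&\qquad\leq C\sup_{s\leq t}\|J^n_s\|_{8dj}\,\|g-g_n\|_d .
\end{align*}
In the last step we used \eqref{k3}, and \eqref{k1} with $q=d/j'$. By Lemma \ref{jac} the right side tends to $0$. As $Y^n$ does not depend on the choice of $Y$, pathwise uniqueness follows.

\emph{The case $d=1$.} The map $S(v)=\int_0^v\exp(-2\int_0^ug)\dif u$ is bi-Lipschitz. The function $\sigma=S'\circ S^{-1}$ is absolutely continuous, lies between two positive constants, and has $\sigma'\in L^1$. For two solutions $Y,\hat Y$ put $U=S(V)$, $\hat U=S(\hat V)$ and $D=U-\hat U$. Up to time $\tau$ we have $\dif U=\sigma(U)(\dif W+\beta(Y)\dif t)$, and similarly for $\hat U$. Hence
$$
\dif D=\big(\sigma(U)-\sigma(\hat U)\big)\dif\tilde W+\sigma(\hat U)\big(\beta(Y)-\beta(\hat Y)\big)\dif t,
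$$
where $\tilde W=W+\int_0^{\cdot\wedge\tau}\beta(Y_s)\dif s$ is a Brownian motion on $[0,T]$ under an equivalent measure $\mQ$. With $U^\theta=\theta U+(1-\theta)\hat U$,
$$
\int_0^{T\wedge\tau}1_{\{D\neq0\}}\frac{\dif\<D\>}{|D|}\leq C\int_0^1\!\!\int_0^{T\wedge\tau}|\sigma'(U^\theta_s)|\dif s\,\dif\theta .
$$
The right side has finite expectation by the occupation formula, because $U^\theta$ has bounded coefficients and its diffusion coefficient is bounded below. So $D$ has no local time at $0$, see \cite[Lemma IX.3.3]{RY}. Tanaka's formula gives $\mE^\mQ|Y-\hat Y|_{t\wedge\tau}\leq C\int_0^t\mE^\mQ|Y-\hat Y|_{s\wedge\tau}\dif s$, and therefore $Y=\hat Y$.

In both cases, Lemma \ref{comp} and the Yamada--Watanabe theorem show that \eqref{tr} has a unique strong solution. It is strong Markov, and $Y^n$ converges to it in law. Taking $\beta=-\gamma v-\nabla F$ on $B_R$, we obtain a unique strong solution of \eqref{sde} up to the exit time $\tau_R$ of $Y$ from $B_R$, and hence up to $\zeta:=\lim_R\tau_R$.
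\end{proof}

\subsection{Non-explosion}
For Borel $f\geq0$ write $P_tf(y)=\mE^y[f(Y_t);t<\zeta]$.

\begin{lemma}\label{wt}
Let $p\geq2$ and let $r\geq2$ be even. Let $\psi$ be smooth on $[0,T]\times\mR^{2d}$, with $-\partial_t\psi+\sL\psi+|\nabla_v\psi|^2+|\Delta_v\psi|$ bounded above. Then
$$
\|\e^{-\psi(t)}P_tf\|_r\leq C\|\e^{-\psi(0)}f\|_r,\qquad t\leq T,\ f\geq0 .
$$
\end{lemma}

\begin{proof}
Let $0\leq f\in C_c^\infty(B_R)$. Take $\beta=-\gamma v-\nabla F$ on $B_{R+1}$, and cut $\psi$ off smoothly outside $B_{R+1}$. The function $\Theta$ of Lemma \ref{en} is then bounded, and $\Theta\leq C$ on $B_{R+1}$ with $C>0$ independent of $R$. Choose $q\leq0$ with $q=0$ on $B_R$ and $q\leq-\|\Theta\|_\infty$ outside $B_{R+1}$. Then $q+\Theta\leq C$ everywhere, and $\mE^y[f(Y^n_t);\sup_{s\leq t}|Y^n_s|<R]\leq u_t(y)$. So Lemma \ref{en} gives the claimed bound for this killed expectation, uniformly in $n$ and $R$.

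The path functional involved is lower semicontinuous. We may therefore let $n\to\infty$ by Fatou's lemma, and then let $R\to\infty$. The bound extends to lower semicontinuous $f$ by monotone convergence, and to Borel $f$ by approximation from above with such functions.
\end{proof}

\begin{proof}[Proof of non-explosion for $p\geq2$]
The function $\psi=d\log\cH_0$ satisfies the hypothesis of Lemma \ref{wt}. Indeed, $\sL\cH_0=2x\cdot v-\gamma|v|^2+\frac d2\leq C\cH_0$, and $\nabla_v\psi$ and $\Delta_v\psi$ are bounded. Also $\e^{-\psi}|G|\in L^2(\mR^{2d})$. Taking $r=2$, we find that for a.e.\ $y$,
$$
I_t(y):=\mE^y\int_0^{t\wedge\zeta}|G(V_s)|\dif s<\infty\quad\text{for all }t.
$$
By It\^o's formula, $\mE^y\psi(Y_{t\wedge\tau_R})\leq\psi(y)+Ct+CI_t(y)$. So $\mP^y(\zeta<\infty)=0$ for $y$ outside a Lebesgue null set $\mathcal N$.

For arbitrary $y$, \eqref{k3} shows that $\mP^y(Y_s\in\mathcal N,s<\zeta)=0$ for a.e.\ $s$. For such $s$ the Markov property gives $\mP^y(s<\zeta<\infty)=0$. Let $s\downarrow0$.
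\end{proof}

The next lemma covers the remaining case of Theorem \ref{main}(i).

\begin{lemma}\label{d1}
Let $d=1$ and assume \eqref{FF}. Then $\zeta=\infty$ a.s., and there is a function $\Lambda$ with $\frac12\cH\leq\Lambda\leq2\cH$ and $P_t\Lambda\leq\e^{-ct}\Lambda+C$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Let $\hat G=|G|1_{\{|G|>k\}}$, $\eps=\nn{\hat G}_1$ and $\rho=\<x\>+\<v\>$. For $j=0,1$ define $u_{j,\pm}$ by $u_{j,\pm}(0)=0$ and
$$
u_{j,\pm}'(v)=\pm\int_{\{\pm(a-v)>0\}}\e^{-\<a\>|a-v|}\<a\>^j\hat G(a)\dif a .
$$
With constants independent of $k$,
$$
0\leq\pm u'_{j,\pm}\leq C\eps\<v\>^j,\qquad u''_{j,\pm}\leq-\<v\>^j\hat G+C\eps\<v\>^{j+1},
$$
and by Fubini's theorem $|u_{j,\pm}(v)|\leq2\int\e^{-(|a|-|v|)_+}\hat G(a)\dif a\leq C\eps\<v\>$. Take a smooth partition of unity $\chi_++\chi_-=1$ with $\chi_\pm(x)=0$ for $\pm x\leq-1$, and put
$$
\psi(x,v)=\sum_\pm\chi_\pm(x)\big(u_{1,\pm}(v)+\<x\>u_{0,\pm}(v)\big).
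$$
Then $|\psi|\leq C\eps\rho^2$, $|\partial_x\psi|+|\partial_v\psi|\leq C\eps\rho$ and $\partial_v^2\psi\leq-\rho\hat G+C\eps\rho^2$. By \eqref{FF}, $\pm F'$ is bounded below on the support of $\chi_\pm$. The signs of $u_{j,\pm}'$ therefore give $-F'\partial_v\psi\leq C\eps\rho$. Altogether,
\begin{align*}
(\sL+G\partial_v)\psi&\leq-\tfrac12\rho\hat G+C\eps\rho^2+C\eps\rho(\hat G+k),\\
(\sL+G\partial_v)\cH&\leq-c_0\cH+K_1+C_3\rho(\hat G+k).
\end{align*}
Since $\rho^2\leq C\cH$, for large $k$ the function $\Lambda=\cH+4C_3\psi$ lies between $\frac12\cH$ and $2\cH$, and $(\sL+G\partial_v)\Lambda\leq-c\Lambda+C$. It\^o's formula applies because $u_{j,\pm}\in W^{2,1}_{\rm loc}$, and both claims follow.
\end{proof}

\subsection{Exponential ergodicity}
From now on we assume \eqref{FF}. Let $\|\cdot\|_{\rm var}$ be the total variation norm, so that mutually singular probability measures are at distance $2$. We use Harris' theorem in the following form, see \cite[Theorem 3.6]{Ha} and also \cite{HMS}.

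\emph{Let $P$ be a Markov kernel. Let $\Lambda$ be a finite measurable function with $\inf\Lambda>0$ and $P\Lambda\leq\varrho\Lambda+C$ for some $\varrho<1$. Suppose that $\sup\|P(y,\cdot)-P(y',\cdot)\|_{\rm var}<2$ over each sublevel set of $\Lambda$. Then $P$ has a unique invariant distribution $\mu$. Moreover $\mu(\Lambda)<\infty$, and there is $\eta>0$ with $|P^nf-\mu(f)|\leq C\e^{-\eta n}\Lambda$ whenever $|f|\leq\Lambda$.}

We apply it to $P=P_1$. Since $\mu P_t$ is also invariant for $P_1$, the measure $\mu$ is then invariant for the whole semigroup. The overlap condition is provided by the next lemma.

\begin{lemma}\label{overlap}
For every $R$, $\ \sup_{y,y'\in B_R}\|P_1(y,\cdot)-P_1(y',\cdot)\|_{\rm var}<2$.
\end{lemma}

\begin{proof}
\emph{Step 1: points near the origin.} Take a truncation \eqref{tr} that agrees with \eqref{sde} on $B_2$. Put
$$
\varrho(y,y')=|x-x'|^{1/3}+|v-v'|,\qquad[u]=\sup_{y\neq y'}\frac{|u(y)-u(y')|}{\varrho(y,y')^{1/2}}.
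$$
Let $u_t(y)=\mE^yf(Y^n_t)$ with $f\in C_c^\infty$ and $|f|\leq1$. Fix $M\geq1$ and $\eps\leq1$. Then $m:=\sup_{t\leq s_\eps}t^{1/4}[u_t]$ is finite, because $u_t$ is bounded and Lipschitz.

Given $y\neq y'$ and $t\leq s_\eps$, let $\varrho=\varrho(y,y')$ and $s=M^2\varrho^2$. If $s\geq t/2$, then $t^{1/4}|u_t(y)-u_t(y')|\leq3\sqrt{M\varrho}$. Suppose $s<t/2$. Comparing $Y^n$ with the driftless process driven by the same noise, we get from \eqref{small} and Jensen's inequality that
$$
\|u_t-\cT_su_{t-s}\|_\infty\leq2[u_{t-s}]\,\eps^{1/6}s^{1/4}.
$$
Differentiating the Gaussian kernel gives $s^{3/2}|\nabla_x\cT_su|+s^{1/2}|\nabla_v\cT_su|\leq C[u]s^{1/4}$. Hence
$$
|u_t(y)-u_t(y')|\leq C[u_{t-s}]s^{1/4}(M^{-1}+\eps^{1/6}).
$$
The two cases give $m\leq\max\{3\sqrt M,\ Cm(M^{-1/2}+M^{1/2}\eps^{1/6})\}$. Choosing $M$ large and then $\eps$ small, we obtain $m\leq3\sqrt M$ for all $n$.

Let $n\to\infty$. By \eqref{small}, $\mP^y(\tau_2\leq t)\leq C\sqrt t$ for $y\in B_1$ and small $t$. So for $y,y'\in B_1$ and small $t$,
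$$
\|P_t(y,\cdot)-P_t(y',\cdot)\|_{\rm var}\leq Ct^{-1/4}\varrho(y,y')^{1/2}+C\sqrt t .
$$
Fix $t_1\leq\frac12$ and $\delta\leq1$ such that this is at most $1$ for $t=t_1$ and $y,y'\in B_\delta$.

\emph{Step 2: reaching $B_\delta$.} Let $T=1-t_1$. For $y\in B_R$, let $\varphi$ be the quadratic polynomial with $\varphi(0)=v$, $\varphi(T)=0$ and $\int_0^T\varphi=-x$. Then $|\varphi|+|\varphi'|\leq C_R$ on $[0,T]$. Work with a truncation that agrees with \eqref{sde} within distance $1$ of all the curves $(x+\int_0^t\varphi,\varphi(t))$. Define $\kappa>0$ by
$$
2\kappa=\inf_{|z|\leq2}\mP\big(|W_1-z|\leq\tfrac12,\ \sup\nolimits_{t\leq1}|W_t|\leq4\big).
$$
Take an integer $J$ so large that $s=T/J$ satisfies $C_R\sqrt s\leq1$, $14\sqrt s<\delta$ and $s\leq s_{\kappa/2}$.

By \eqref{small}, the integral of the modulus of the drift over $[js,(j+1)s]$ exceeds $\sqrt s/2$ with conditional probability at most $\kappa$. Hence, if $|V-\varphi|\leq\sqrt s$ at time $js$, then with conditional probability at least $\kappa$ the same holds at time $(j+1)s$, and $|V-\varphi|\leq7\sqrt s$ in between. It follows that $P_T(y,B_\delta)\geq\kappa^J$. Together with Step 1, this bounds the supremum in the lemma by $2-\kappa^{2J}$.
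\end{proof}

To pass from $L^r$-bounds to pointwise bounds we need a local maximum principle.

\begin{lemma}\label{sup}
For every $R$ and every Borel $f\geq0$,
$$
\sup_{1\leq t\leq2,\,|y|\leq R}P_tf(y)\leq C_RS,\qquad S:=\sup_{t\leq2}\|1_{B_{R+1}}P_tf\|_{8d}.
$$
\end{lemma}

\begin{proof}
We may assume that $f$ is bounded. Let $M_j$ be the supremum of $P_tf(y)$ over $\frac12+2^{-j-1}\leq t\leq2$ and $|y|\leq R+1-2^{-j}$. For such $(t,y)$, let $\sigma$ be the first time at which $|Y-y|=2^{-j-1}$. By \eqref{k2}, for $s_j=c_R4^{-j}$ with $c_R\leq\frac14$ small enough, we have $\mP^y(\sigma\leq s_j)\leq\frac14$. Average the identity $P_tf(y)=\mE^yP_{t-s\wedge\sigma}f(Y_{s\wedge\sigma})$ over $s\in[0,s_j]$ and use \eqref{k3}. This gives
$$
M_j\leq Ns_j^{-1/4}S+\tfrac14M_{j+1}.
$$
Since the $M_j$ are bounded, iteration yields $M_0\leq C_RS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
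For $d=1$, both (ii) and (iii) follow from Lemmas \ref{d1} and \ref{overlap} and Harris' theorem. Let $d\geq2$, and put
$$
\theta_t=\theta_0\e^{-c_0t/2},\qquad\|f\|_{(t)}=\|\e^{-\theta_t\cH}f\|_{8d}.
$$
By \eqref{lya}, $\psi=\theta_t\cH$ satisfies the hypothesis of Lemma \ref{wt} if $\theta_0>0$ is small. Thus
\begin{equation}\label{gain}
\|P_tf\|_{(t)}\leq C\|f\|_{(0)},\qquad t\leq2 .
\end{equation}
Define $Qf=P_1(1_{\{\cH>h\}}f)$. For $h$ large,
$$
\|Qf\|_{(1)}\leq C\e^{-(\theta_0-\theta_1)h}\|f\|_{(1)}\leq\tfrac14\|f\|_{(1)}.
$$
So the pointwise sum $\Lambda:=\sum_{n\geq0}2^nQ^n\cH$ satisfies $\|\Lambda\|_{(0)}\leq\|\Lambda\|_{(1)}<\infty$. By \eqref{gain} and Lemma \ref{sup}, $\sup_{1\leq s\leq2}P_s\Lambda$ is locally bounded. Hence so is $\Lambda=\cH+2Q\Lambda$, and
$$
P_1\Lambda\leq Q\Lambda+\sup_{\cH\leq h}\Lambda\leq\tfrac12\Lambda+C .
$$
Since $\Lambda\geq\cH$, the sublevel sets of $\Lambda$ are bounded, and Harris' theorem applies. For $t=n+s$ with $s\in[1,2)$ and for $|f|\leq\cH$, we get $|P_tf-\mu(f)|\leq C\e^{-\eta n}P_s\Lambda$. This proves (ii).
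\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
By Harris' theorem and Lemma \ref{overlap}, it suffices to prove that for each $\eps\in(0,\frac14)$,
\begin{equation}\label{goal}
P_t\cH\leq(\e^{-c_0t/2}+9\eps)\cH+C_\eps,\qquad t\leq1.
\end{equation}
For bounded $G$ this follows directly from \eqref{lya}. So let $d\geq2$ and assume \eqref{C}. Let $\cH(y)\leq h$, let $\tau$ be the first time at which $\cH(Y_t)=2h$, and put
$$
\Xi=\sup_{t\leq1\wedge\tau}\big(\e^{c_0t/2}\cH(Y_t)-\cH(y)\big).
$$
We claim that $\mE\Xi\leq\eps h$ for all $h\geq h_0(\eps)$.

On $\{\cH\leq2h\}$ we have $|y|^2+F(x)\leq C'h$. By \eqref{C}, the number $K_0=\exp(C''h^{p/d})$ bounds $|y|$ on this set and bounds $|\nabla F|$ on $\{|x|^2+F\leq2C'h\}$, if $C''\geq2$ is large. Let $\chi$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and take
$$
\beta(y)=-\chi\Big(\frac{|v|}{K_0}\Big)\chi\Big(\frac{|x|^2+F(x)}{C'h}\Big)\big(\gamma v+\nabla F(x)\big),\qquad g=G1_{B_{2K_0}}.
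$$
Then $Y$ solves \eqref{tr} up to time $\tau$. Moreover $|\beta|\leq K:=(2\gamma+1)K_0$, and $|\dv_v\beta|$ is bounded independently of $h$. Since $(\log K)^{d/p}\leq Ch$, estimate \eqref{k2} and Lemma \ref{logK} give, for every $k$,
$$
\mE\int_0^{K^{-2}\wedge\tau}|G(V_s)|\dif s\leq C,\qquad\mE\int_{K^{-2}\wedge\tau}^{1\wedge\tau}|G(V_s)|^2\dif s\leq k^2+C\eps_k^2h .
$$
By \eqref{lya}, on $[0,1\wedge\tau]$ the drift of $\e^{c_0t/2}\cH(Y_t)$ is at most $C+C\min\{\sqrt h|G|,|G|^2\}$. Its martingale part has quadratic variation at most $Ch$. Hence $\mE\Xi\leq C(\sqrt h+k^2+\eps_k^2h)$. Choosing $k$ and then $h_0$ large proves the claim.

On $\{\tau\leq1\}$ we have $\Xi\geq h$, so $\mP(\tau\leq1)\leq\eps$. Apply this at the levels $h,2h,4h,\dots$ and use the strong Markov property. We get $\mP(\sup_{t\leq1}\cH(Y_t)\geq2^jh)\leq\eps^j$. Therefore, for $t\leq1$,
$$
P_t\cH(y)\leq\e^{-c_0t/2}\cH(y)+\mE\Xi+\sum_{j\geq1}2^{j+1}h\eps^j\leq\e^{-c_0t/2}\cH(y)+9\eps h .
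$$
Taking $h=\cH(y)\vee h_0$ gives \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

\subsection{The case $p<d$}
Take $G(v)=-d\,v|v|^{-2}1_{\{0<|v|\leq1\}}$, which belongs to $L^p$, and suppose that $Y$ is a solution with $v=0$. By the occupation formula for its first velocity coordinate, $V$ spends zero time at $0$. Since $d\geq2$, we have $\dif|V_t|^2\leq-\dif t+2V_t\cdot\dif W_t$ as long as $Y$ stays near $Y_0$. Stopping and taking expectations makes $\mE|V|^2$ negative, which is absurd.\qed

\subsection{The case $p=d=2$}
Identify $\mR^2$ with $\mathbb C$ and set
$$
G_0(z)=\frac{\alpha}{\bar z\,\log(1/|z|)}1_{\{0<|z|\leq r_0\}},\qquad\alpha=-3+\mathrm iA .
$$
Then $G_0\in L^2$. We will first choose $A\geq3$ large, and then $r_0$ small, with $\log(1/r_0)\geq A^2\vee12$. Implied constants in $O(\cdot)$ are absolute.

Two solutions of \eqref{planar} with the same noise have the generator
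$$
\cA=\tfrac12\nabla\cdot\nabla+G_0(z)\cdot\nabla_z+G_0(z')\cdot\nabla_{z'},\qquad\nabla:=\nabla_z+\nabla_{z'} .
$$
For $z\neq z'$ with $zz'\neq0$ and $|z|+|z'|<r_0$, put
\begin{gather*}
Z=z-z',\quad m=\frac{z+z'}2,\quad R=|z|+|z'|,\quad\ell=\log\frac1R,\quad L=\log\frac1{|Z|}\geq\ell,\\
\cD=\frac{|Z|^2}{|z||z'|R^2},\qquad\cE=\frac{\cD}{\ell}+\frac1{\ell^2R^2}.
\end{gather*}

\emph{Step 1: functions of $R$.} We have
$$
\nabla\cdot\nabla R=\frac R{|z||z'|},\qquad|\nabla R|^2=\frac{R^2-|Z|^2}{|z||z'|}\leq4 .
$$
Hence $\nabla\cdot\nabla\log R=\cD$ and $(|z||z'|)^{-1}\leq\cD+4R^{-2}$. The radial component of $G_0$ at radius $r$ is $-3/(r\log(1/r))$, and $r\log(1/r)$ is increasing on $(0,r_0]$. It follows that
$$
\frac\cD2-\frac3\ell\Big(\cD+\frac4{R^2}\Big)\leq\cA\log R\leq\frac\cD2-\frac6{\ell R^2}.
$$
By the chain rule,
\begin{equation}\label{rad}
\cA(-\log\ell)\geq\frac\cD{4\ell}-\frac{12}{\ell^2R^2},\qquad\cA\,\ell^{-2}\leq\frac{\cD}{\ell^3}.
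\end{equation}

\emph{Step 2: a corrector for $\log|Z|$.} We construct a bounded function $\Gamma$, smooth on $\{z\neq z'\}$, such that
\begin{equation}\label{corr}
\cA(\log|Z|+\Gamma)\geq\frac{A^2}{\ell^2R^2}-C_4A\,\cE
\end{equation}
with an absolute constant $C_4$.

If $|Z|\leq R/2$, every point of the segment $[z,z']$ has modulus in $[R/4,R]$. There the derivatives of $G_0$ of order $j\leq3$ are $O(A\ell^{-1}R^{-j-1})$. Let $\phi=\arg(m/Z)$. Expand $G_0$ around the midpoint $m$, and use $|Z|^2R^{-4}\leq\cD$ and $\log(1/|m|)=\ell+O(1)$. This gives
\begin{align*}
\cA\log Z&=\frac{G_0(z)-G_0(z')}Z=-\frac{\alpha\e^{2\mathrm i\phi}}{\ell|m|^2}+O(A\cE),\\
\cA\log m&=\frac{G_0(z)+G_0(z')}{2m}=\frac{\alpha}{\ell|m|^2}+O(A\cE).
\end{align*}
Put $k_1(\phi)=-\frac12\re(\alpha\e^{2\mathrm i\phi})$, so that $k_1'=\im(\alpha\e^{2\mathrm i\phi})$ and $k_1''=-4k_1$. Then
$$
\cA\log|Z|=\frac{2k_1}{\ell|m|^2}+O(A\cE),\qquad\cA\phi=\frac{A+k_1'}{\ell|m|^2}+O(A\cE),\qquad|\nabla\phi|=\frac1{|m|}.
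$$
The function $k_1'(A+k_1')$ has mean $|\alpha|^2/2$. So there is a trigonometric polynomial $k_2$, with coefficients $O(A^2)$, such that
$$
\tfrac12k_2''+k_1'(A+k_1')=\tfrac12|\alpha|^2.
$$
With a smooth cutoff $\chi$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$, define
$$
\Gamma=\chi(|Z|/R)\big(k_1(\phi)\ell^{-1}+k_2(\phi)\ell^{-2}\big).
$$

On $\{|Z|\leq R/4\}$ we have $\nabla\ell=O(R^{-1})$ and $\cA\ell=O(R^{-2})$. Using $\ell\geq A^2$, we find
\begin{align*}
\cA(\log|Z|+\Gamma)&=\frac{2k_1+\frac12k_1''}{\ell|m|^2}+\frac{k_1'(A+k_1')+\frac12k_2''}{\ell^2|m|^2}+O(A\cE)\\
&=\frac{|\alpha|^2}{2\ell^2|m|^2}+O(A\cE).
\end{align*}
Since $|m|\leq R/2$, this gives \eqref{corr} there.

On $\{|Z|\geq R/4\}$ we have $\cD\geq(16|z||z'|)^{-1}\geq(4R^2)^{-1}$. Also $|\cA\log|Z||\leq4|\alpha|/(\ell|z||z'|)$, while $\cA\Gamma$ and $A^2\ell^{-2}R^{-2}$ are $O(A\ell^{-1}R^{-2})$. All three quantities are thus $O(A\cD/\ell)$, and \eqref{corr} holds there too.

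\emph{Step 3: two differential inequalities.} Put
$$
\Psi=L-\Gamma+4(C_4A+1)\log\ell .
$$
Fix $A$ with $A^2\geq49(C_4A+1)$. Then \eqref{rad} and \eqref{corr} give
\begin{equation}\label{Psi}
\cA\Psi\leq-\cE .
\end{equation}
Now fix $r_0$ so small that $L\leq\Psi\leq2L$. By convexity, $\cA(16/\Psi)\geq4\cE/L^2$. If $L\leq2\ell$, this is at least $\cD/\ell^3$. If $L>2\ell$, then $|Z|^2\leq\e^{-L}R^2$, so $\cD\leq16\e^{-L}R^{-2}$, and $\cD/\ell^3\leq4/(L\ell R)^2\leq4\cE/L^2$ again. In view of \eqref{rad},
\begin{equation}\label{sub}
\cA\big(16/\Psi-\ell^{-2}\big)\geq0 .
\end{equation}

\emph{Step 4: separation.} By Lemma \ref{comp}, there is a pair $(V,V')$ of solutions of \eqref{planar} with the same noise, started at $(1/n,0)$. We evaluate the functions above along this pair, up to the first time $T$ at which $R=r_0$. Before $T$ the drift of $|V|^2$ is at least $1$, so $\mE T\leq r_0^2$.

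By \eqref{k1} with $q=d_0<2$, we have $\int_0^t|V_s|^{-1}\dif s<\infty$ a.s. Apply It\^o's formula to $(|V|^2+\eps)^{1/2}$ and let $\eps\to0$ by dominated convergence. We see that $|V|$ obeys It\^o's formula with no extra term at the origin. The same is true of $|V'|$. Hence It\^o's formula holds for $\Psi$ and $\ell$ until $V$ and $V'$ meet.

By \eqref{Psi}, $\Psi$ is a positive local supermartingale, so its paths are bounded. As $\Psi\geq L$, the two solutions do not meet by time $T$. By \eqref{sub}, $16/\Psi-\ell^{-2}$ is a bounded submartingale up to $T$. Therefore
$$
16\,\mE\frac1{L_T}\geq\frac1{\log^2r_0}-\frac1{\log^2n}.
$$
Since $1/L_T\leq1$ and $\mE T\leq r_0^2$, there are $\delta,t_1>0$ such that for all large $n$,
$$
\mP\Big(\sup_{t\leq t_1}|V_t-V'_t|\geq\delta\Big)\geq\delta .
$$
This event is closed in path space. By Lemma \ref{comp}, a subsequential limit as $n\to\infty$ is a pair of solutions with the same noise, both started at $0$, which satisfies the same inequality. So pathwise uniqueness fails for \eqref{planar}.

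Finally, choose $\rho$ so large that, with positive probability, these two solutions differ before either $(\int_0^tV_s\dif s,V_t)$ or $(\int_0^tV'_s\dif s,V'_t)$ leaves $B_\rho$. Let $F\geq0$ be smooth, with $F=0$ for $|x|\leq\rho$ and $F=|x|^2$ for large $|x|$. Let $G=G_0+\gamma v1_{\{|v|\leq\rho\}}$. Up to that exit time, both processes solve \eqref{sde} with $y=0$.\qed

\subsection{Failure of $\cH$-uniformity}
We add to the harmonic potential a sequence of very narrow channels, each of which widens along its length. The widening damps the transverse velocity. This keeps $V$ in a small set, on which $G$ pushes the particle forward.

We need an elementary bound. Let $Q\geq0$ be a bounded It\^o process on $[0,\tau]$, where $\tau\leq T$, with $Q_0=0$. Suppose that its drift is at most $C-\kappa Q$ and that $\dif\<Q\>\leq CQ\dif t$. Then the drift of $\e^{\kappa Q/C}$ is at most $\kappa\sup_u\e^u(1-u/2)\leq2\kappa$. Hence
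\begin{equation}\label{conf}
\mP(Q_\tau\geq u)\leq(1+2\kappa T)\e^{-\kappa u/C}.
\end{equation}

Write $x=(x_1,x')$ and $v=(v_1,v')$ in $\mR\times\mR^{d-1}$, and fix $b$ with $\frac{p-1}{d-1}<b<a$. For large $M$ put
$$
T=\log M,\qquad\delta=M^{-b},\qquad\lambda=T^2\delta^{-2},\qquad\omega(x_1)=\lambda^2\e^{\lambda(4T-x_1/M)}.
$$
Let $0\leq\varphi\in C_c^\infty(\mR^{d-1})$ satisfy $\varphi(u)=|u|^2/2$ for $|u|\leq1$. Let $\chi_M$ be a cutoff equal to $1$ on $[M,3TM]$, supported in $[M/2,4TM]$, with $|\chi_M'|\leq C/M$. Define
\begin{align*}
F_M(x)&=\delta^2\chi_M(x_1)\,\varphi\big(\omega(x_1)x'/\delta\big),\\
G_M(v)&=-M^2T^2(v_1-M)1_{\{|v_1-M|\leq1/M,\ |v'|\leq\delta\}}\,e_1 .
\end{align*}
For large $M$,
\begin{gather*}
0\leq F_M\leq1,\quad|\partial_1F_M|\leq CT^2/M,\quad|x\cdot\nabla F_M|\leq CT^3,\quad|\nabla F_M|\leq\e^{5T^3M^{2b}},\\
\|G_M\|_p^p\leq CT^{2p}M^{p-1-b(d-1)}.
\end{gather*}
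Let $M$ run through a sequence which increases so fast that the supports of the $F_M$ are disjoint, those of the $G_M$ are disjoint, and $G:=\sum_MG_M\in L^p$. Put $F=\frac12|x|^2+\sum_MF_M$. Since $|x|\geq M/2$ on the support of $F_M$, the potential $F$ satisfies \eqref{FF}, and it satisfies \eqref{C} with exponent $a$.

Start the process at $y_M=(Me_1,Me_1)$, so that $\cH(y_M)\leq CM^2$. Put $\vartheta=V^1-M$ and $\xi=\omega(X^1)X'$, and let
$$
\tau=T\wedge\inf\big\{t:|\vartheta_t|\geq1/M\ \text{ or }\ |\xi_t|^2+|V'_t|^2\geq\delta^2\big\}.
$$
Up to time $\tau$ we have $M\leq X^1\leq3TM$, $\omega\geq\lambda^2$ and $F_M=\frac12\omega^2|X'|^2$. With $\lambda_t:=\lambda V^1_t/M\geq\lambda/2$, the equation becomes
\begin{gather*}
\dif\vartheta=\big(-M^2T^2\vartheta+O(MT)\big)\dif t+\dif W^1,\\
\dif\xi=(\omega V'-\lambda_t\xi)\dif t,\qquad\dif V'=-\big((\omega+\omega^{-1})\xi+\gamma V'\big)\dif t+\dif W'.
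\end{gather*}
So the drift of $\vartheta^2$ is at most $C-M^2T^2\vartheta^2$. Next, let $E=|\xi|^2+|V'|^2$ and
$$
Q=E-\tfrac\lambda2X'\cdot V'.
$$
Then $|Q-E|\leq E/\lambda$. The drift of $E$ is at most $-\lambda|\xi|^2+CE+d$. The drift of $X'\cdot V'$ is $|V'|^2-|\xi|^2+O(E/\omega)$. For large $M$, the drift of $Q$ is therefore at most $d-\lambda Q/4$.

Apply \eqref{conf} to $\vartheta^2$ with $u=M^{-2}$, and to $Q$ with $u=\delta^2/2$. We obtain $\mP(\tau<T)\leq M^C\e^{-T^2/C}\to0$. On $\{\tau=T\}$ we have $X^1_T\geq MT/2$. Hence
$$
\frac{P_T\cH(y_M)}{\cH(y_M)}\geq cT^2\to\infty .
$$
But $\cH$-uniform exponential ergodicity would imply $\sup_tP_t\cH\leq C\cH$. This completes the proof of Theorem \ref{sharp}.\qed

\end{document}
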